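\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Id}{\mathbf{Id}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\addvspace{\medskipamount}\par\noindent{\it #1}.}
{\unskip\nobreak\hfill$\Box$\par\addvspace{\medskipamount}}

\title{Bakry-\'Emery and Villani part ways out of equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

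\begin{abstract}
We consider the kinetic Fokker-Planck equation with friction $\gamma$, a potential satisfying $0<m\le\nabla^2V\le M$, and heat baths at two temperatures. Its relaxation time is known to be independent of the dimension if the temperatures are equal, by hypocoercivity, or if $\sqrt M-\sqrt m<\gamma$, by a Bakry-\'Emery type criterion. We prove that this criterion gives the exact threshold: if $\sqrt M-\sqrt m>\gamma$, the relaxation time and the Poincar\'e constant of the steady state can be exponential in the dimension. If $\sqrt M-\sqrt m$ exceeds a universal multiple of $\gamma$, this happens, for a single sequence of potentials, at every nonzero temperature difference. It can also be caused by a non-gradient force with an arbitrarily small Lipschitz constant. At low friction, dimension-free hypocoercivity is therefore unstable.
\end{abstract}

\tableofcontents

\section{Introduction}

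This paper is about the speed at which the diffusion
\begin{equation}\label{sde}
\begin{cases}
dx_t=v_t\,dt\\
dv_t=-\gamma v_t\,dt-\nabla V(x_t)\,dt+\sqrt{2\gamma\mathbf T}\,dB_t
\end{cases}
\end{equation}
on $\R^{2n}$ forgets its initial condition, and about the dependence of this speed on $n$. Here $\mathbf T$ is a diagonal matrix of temperatures $T_i>0$, and the potential satisfies $0<m\le\nabla^2V\le M$. When the temperatures differ, the invariant measure is a non-equilibrium steady state, for which there is in general no formula. For the overdamped equation this is harmless, since convexity gives the rate $m$ whatever the noise. For the hypoelliptic equation \eqref{sde}, two methods give dimension-free rates.

\

Hypocoercivity, in the sense of Villani \cite{Villani}, applies at every friction. It now yields the optimal rate, of order $\sqrt m$ when $\gamma$ is of order $\sqrt m$: see Cao, Lu and Wang \cite{CLW} in $L^2$, and Lu \cite{Lu} in entropy. These results concern equal temperatures, and start from a functional inequality for the Gibbs measure.

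\

The local method of Baudoin \cite{Baudoin}, modeled on the Bakry-\'Emery calculus \cite{BE}, gives a Wasserstein contraction with no knowledge of the invariant measure, but under a condition which in our notation reads $\sqrt M-\sqrt m<\gamma$. Monmarch\'e \cite{Mon1} showed that such local criteria amount to the contraction of a quadratic norm by the drift, that this contraction does require a large friction, and that it extends to unequal temperatures.

\

Beyond these two regimes, much is known in a fixed dimension. Ergodicity follows from Lyapunov functions \cite{MSH}, and Iacobucci, Olla and Stoltz \cite{IOS} proved that hypocoercivity survives a small non-gradient force. Log-Sobolev inequalities for steady states were obtained by Monmarch\'e and Wang \cite{MW} and by Huang, Kopfer, Monmarch\'e and Ren \cite{HKMR}, and $L^2$ rates in \cite{Mon2}. It is natural to hope for a theorem combining the merits of the two methods: a dimension-free rate at every friction, at least when the temperatures are close. The failure of contraction is no evidence against it, since contraction already fails at equilibrium.

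\

We show that there is no such theorem. As soon as $\sqrt M-\sqrt m>\gamma$, the system \eqref{sde} can have two phases, each lasting a time $e^{cn}$, although $V$ is uniformly convex (Theorem \ref{threshold}). Our main result, Theorem \ref{main}, is that if $\sqrt M-\sqrt m>K_0\gamma$, with $K_0$ universal, then \emph{any} temperature difference suffices. Up to the value of $K_0$, the Bakry-\'Emery condition is thus necessary for dimension-free hypocoercivity to be stable. For $M/m$ large, the accelerated regime $\gamma\asymp\sqrt m$ lies on the unstable side. The closest negative result that we know is due to Bou-Rabee \cite{BR}, who obtains metastability in convex potentials for time discretizations, from cycles of the heavy-ball method. Here the equation without noise has no cycle, and it is the noise that sustains the two phases.

\

The proofs rest on two ideas. The first is that two phases can be produced by a mean-field coupling of many copies of a \emph{switch}, that is, a system whose steady state is moved a long way by a small force. At equilibrium, convexity rules out switches. The second is that the distance from equilibrium can be amplified. Two temperatures make a planar oscillator $X\in\C$ rotate on average, with a tiny angular velocity $\Omega$. The observable $X^p$ then rotates at the velocity $p\Omega$, and a crowd of such observables drags a new oscillator along, as in a train of gears. We show that each stage can double the angular velocity. The stages can be stacked without limit, while the Hessian of the whole system stays within $O(\gamma)$ of the identity. After finitely many stages the rotation has a universal size, and the last coupling is a switch.

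\

Some ingredients come from physics. The first stage is a version of the Brownian gyrator of Filliger and Reimann \cite{FR}, and concatenated thermal machines are studied, for quantum systems, in \cite{SMSB}. The rule $(C,R)\mapsto(C^p,pC^{p-1}R)$ for correlation and response is familiar from the dynamics of $p$-spin glasses \cite{CK}. As in \cite{HS}, we measure irreversibility by the defect in the fluctuation-dissipation relation. No result of these papers is used in the proofs.

\section{The kinetic Fokker-Planck equation with two temperatures}

For $0<m\le M$, let $\mathcal V_n(m,M)$ be the set of smooth $V:\R^n\to\R$ such that $m\le\nabla^2V\le M$. For such a potential, \eqref{sde} has a unique invariant probability measure $\nu$, which has a density and moments of all orders (\cite{MSH}, Section 3). Let $x_*$ be the minimum point of $V$. Testing the invariance on $V+\frac12|v|^2$ and on $(x-x_*)\cdot v+\frac\gamma2|x-x_*|^2$ gives
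\begin{equation}\label{moment}
m\int|x-x_*|^2d\nu\le\int|v|^2d\nu=\sum_iT_i .
\end{equation}
We write $P_t$ for the semigroup. The relaxation time $\trel$ is the first $t$ such that $\|P_tf\|_{L^2(\nu)}\le e^{-1}\|f\|_{L^2(\nu)}$ whenever $\nu(f)=0$. The Poincar\'e constant $C_P$ is the best constant in $\Var_\nu f\le C_P\int|\nabla_{x,v}f|^2d\nu$. The known dimension-free results may be summarized as follows.

\begin{theorem}[\cite{Villani}, \cite{Baudoin}, \cite{Mon1}]\label{known}
Let $V\in\mathcal V_n(m,M)$. If the temperatures are equal, or if $\sqrt M-\sqrt m<\gamma$, then $C_P\le K\max T_i$ and $\trel\le K\max T_i/\min T_i$, where $K$ depends only on $m,M,\gamma$.
\end{theorem}

Consider now a sequence of systems \eqref{sde}, indexed by $n$, with fixed $m,M,\gamma$ and with temperatures in a fixed set $\{1,T\}$.

\begin{definition}
The sequence is bistable if there is $c>0$ such that, for all large $n$, one can find sets $A^0,A^1\subset\R^n$ at distance at least $c\sqrt n$ from each other, and initial points $\bz^0,\bz^1$ within distance $\sqrt n/c$ of $(x_*,0)$, with
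\[
\mathbb P_{\bz^h}\big(x_t\in A^h\text{ for all }t\le e^{cn}\big)\ge1-e^{-cn},\qquad h=0,1.
\]
\end{definition}

A bistable sequence mixes exponentially slowly in total variation. By Proposition \ref{slow} below, $\trel$ and $C_P$ also grow at least exponentially with $n$. Our results are the following.

\begin{theorem}\label{threshold}
If $\sqrt M-\sqrt m>\gamma$, there exist $T>1$ and a bistable sequence with potentials $V_n\in\mathcal V_n(m,M)$ and temperatures in $\{1,T\}$.
\end{theorem}

\begin{theorem}\label{main}
There is a universal constant $K_0$ with the following property. If $\sqrt M-\sqrt m>K_0\gamma$, there exist $V_n\in\mathcal V_n(m,M)$ and $S_n\subset\{1,\dots,n\}$ such that the sequence with temperatures $T_i=T$ for $i\in S_n$, and $T_i=1$ otherwise, is bistable for every positive $T\neq1$.
\end{theorem}

At $T=1$, the same sequence has a bounded relaxation time by Theorem \ref{known}. A small error in the force has the same effect as a temperature difference.

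\begin{corollary}\label{force}
Let $\sqrt M-\sqrt m>K_0\gamma$ and $\varepsilon>0$. There exist $W_n\in\mathcal V_n(m,M)$ and $\varepsilon$-Lipschitz vector fields $F_n$, with $|F_n|\le\varepsilon|\nabla W_n|$, such that the sequence with force $-\nabla W_n+F_n$ and $\mathbf T=\Id$ is bistable and has an exponentially large relaxation time.
\end{corollary}

Section 2.1 collects two standard estimates. In Section 2.2 we reduce both theorems to the construction of a switch, and in Section 2.3 we prove Theorem \ref{threshold}. The amplification is analyzed on correlation and response functions in Section 2.4, and implemented by finite systems in Section 2.5. Theorem \ref{main} and its corollary are proved in Section 2.6. We identify $\C$ with $\R^2$. For a map $f$, $\nabla f$ is the real differential, $\nabla f^*$ its adjoint, and $\|\nabla f\|$, $\|\nabla^2f\|$ are suprema of operator norms.

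\subsection{Contraction and regularization}

The first estimate is the criterion of \cite{Baudoin}, Section 2.6, written for trajectories.

\begin{lemma}\label{contraction}
Let $0<a\le b$ with $\sqrt b-\sqrt a<\gamma$. There are a positive definite quadratic form $Q$ and $\lambda_0>0$, depending only on $a,b,\gamma$, such that for every symmetric matrix $H$ with $a\le H\le b$,
\[
\nabla Q(x,v)\cdot(v,-\gamma v-Hx)\le-2\lambda_0Q(x,v).
\]
\end{lemma}

\begin{proof}
For $Q=|v|^2+\gamma x\cdot v+(\gamma^2/2+\sqrt{ab})|x|^2$, the left-hand side equals
\[
-\gamma(|v|^2+x\cdot Hx)+2v\cdot(\sqrt{ab}-H)x.
\]
Since $|\sqrt{ab}-\lambda|\le(\sqrt b-\sqrt a)\sqrt\lambda$ on $[a,b]$, this is at most $-(\gamma-\sqrt b+\sqrt a)(|v|^2+a|x|^2)$.
\end{proof}

The second relies on the coupling by change of measure of Guillin and Wang \cite{GW}.

\begin{proposition}\label{slow}
We have $\trel\le3(1+KC_P)$, where $K=K(M,\gamma)/\min T_i$. For a bistable sequence, there is $c'>0$ such that $\trel\ge e^{c'n}$ and $C_P\ge e^{c'n}$ for large $n$.
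\end{proposition}

\begin{proof}
Let $q$ be the cubic polynomial with $(q,\dot q)(0)=\bz-\bz'$ and $(q,\dot q)(1)=0$. If $x'$ solves \eqref{sde} from $\bz'$, then $x'+q$ solves it from $\bz$, with a Brownian motion shifted by an adapted drift of norm at most $\sqrt K|\bz-\bz'|$. The Girsanov density has mean $1$ and second moment at most $e^{K|\bz-\bz'|^2}$. By Cauchy-Schwarz, for bounded $f$,
\[
(P_1f(\bz))^2\le e^{K|\bz-\bz'|^2}P_1f^2(\bz'),\qquad|\nabla P_1f|^2\le K\big(P_1f^2-(P_1f)^2\big).
\]
The second inequality gives $\Var_\nu P_1f\le KC_P(\Var_\nu f-\Var_\nu P_1f)$, hence the bound on $\trel$.

For a bistable sequence, divide the first inequality by the exponential and integrate in $\bz'$. Jensen's inequality and \eqref{moment} give $|P_1f(\bz^h)|\le e^{K'n}\|f\|_{L^2(\nu)}$, with $K'$ independent of $n$. At time $t=1+(\lceil K'n\rceil+2)\trel$, both numbers $\mathbb P_{\bz^h}(x_t\in A^0)$ are therefore within $e^{-2}$ of $\nu(x\in A^0)$. This forces $t>e^{cn}$.
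\end{proof}

These two estimates contain Theorem \ref{known}. At equilibrium, the bound on $C_P$ is the Bakry-\'Emery theorem. If $\sqrt M-\sqrt m<\gamma$, Lemma \ref{contraction} and the synchronous coupling give $|\nabla P_tf|^2\le Ke^{-2\lambda_0t}P_t|\nabla f|^2$, to be inserted in $\Var_\nu f=2\gamma\int_0^\infty\nu(|\mathbf T^{1/2}\nabla_vP_tf|^2)dt$.

\subsection{Switches and bistability}

Fix a smooth $G:\C\to\R$ with $G(\zeta)=0$ for $|\zeta|\le1$ and $G(\zeta)=\re\zeta$ for $|\zeta|\ge2$. Let $c_0\ge1$ bound $\|\nabla G\|$ and $\|\nabla^2G\|$.

\begin{definition}
A switch of class $(m,M)$ consists of temperatures $T_1,\dots,T_k$, a potential $U$ on $\R^k$, a smooth bounded $w:\R^k\to\C$ and a number $\Lambda>0$, such that:
\begin{itemize}
\item $U\in\mathcal V_k(m+\beta,M-\beta)$, where $\beta=c_0\big(\|\nabla^2w\|+\|\nabla w\|^2/\Lambda\big)$;
\item the steady states $\nu_h$ of the potentials $U_h=U+h\re w$, $h=0,1$, satisfy
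\begin{equation}\label{switch}
|\nu_0(w)|<\Lambda,\qquad|\nu_1(w)|>2\Lambda .
\end{equation}
\end{itemize}
\end{definition}

There are two scalings. Replacing $U,w,\Lambda$ by $\lambda^2U(\cdot/\lambda)$, $\lambda^2w(\cdot/\lambda)$, $\lambda^2\Lambda$, and multiplying the temperatures by $\lambda^2$, gives a switch of the same class. Replacing $U,w,\gamma$ by $U(\lambda\,\cdot)$, $w(\lambda\,\cdot)$, $\lambda\gamma$ gives a switch of class $(\lambda^2m,\lambda^2M)$ at the same temperatures.

\begin{proposition}\label{meanfield}
Let $\mathcal I\subset(0,\infty)$. Assume that for each $T\in\mathcal I$ there is a switch of class $(m,M)$ with temperatures in $\{1,T\}$. Then there exist $V_n\in\mathcal V_n(m,M)$ and $S_n\subset\{1,\dots,n\}$ such that the sequence with temperature $T$ on $S_n$, and $1$ elsewhere, is bistable for every $T\in\mathcal I$.
\end{proposition}

\begin{proof}
We begin with one switch. For $y=(y^1,\dots,y^N)\in(\R^k)^N$, set
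\[
w_N(y)=\frac1N\sum_iw(y^i),\qquad U^{(N)}(y)=\sum_iU(y^i)+N\Lambda\,G\Big(\frac{w_N(y)}\Lambda\Big).
\]
Since $\|\nabla w_N\|\le\|\nabla w\|/\sqrt N$ and $\|\nabla^2w_N\|\le\|\nabla^2w\|/N$, the Hessian of the last term has norm at most $\beta$. Thus $U^{(N)}\in\mathcal V_{kN}(m,M)$. Its gradient at $0$, and hence its minimum point, is $O(\sqrt N)$. The sets $A^0=\{|w_N|<\Lambda\}$ and $A^1=\{|w_N|>2\Lambda\}$ are at distance at least $\Lambda\sqrt N/\|\nabla w\|$. On $A^h$ we have $U^{(N)}=\sum_iU_h(y^i)$. Until it leaves $A^h$, the process therefore coincides with $N$ independent copies of the system with potential $U_h$.

Start these independent copies from $\nu_h^{\otimes N}$. Choose $\varepsilon>0$ so that \eqref{switch} holds with a margin of $4\varepsilon$, and then $\tau>0$ so that $\E\sup_{t\le\tau}|w(y^1_t)-w(y^1_0)|\le\varepsilon$. Apply Hoeffding's inequality to the variables $w(y^i_0)$ and to these suprema. For some $c>0$, the probability that $|w_N(y_t)-\nu_h(w)|$ exceeds $3\varepsilon$ during $[0,\tau]$ is at most $5e^{-4cN}$. By stationarity and a union bound, the probability of leaving $A^h$ before time $e^{cN}$ is at most $e^{-2cN}$ for large $N$. By Markov's inequality, there is a deterministic initial point of norm $O(\sqrt N)$ from which it is at most $e^{-cN}$.

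Next, keep $U,w,\Lambda$ fixed and let $T$ vary. The measures $\nu_h$ depend continuously on $T$. Indeed, they are locally tight by \eqref{moment}, the solutions of \eqref{sde} depend continuously on $T$, and the invariant measure is unique. So \eqref{switch} holds on an open set of values of $T$, and countably many switches, of dimensions $k_1,k_2,\dots$, serve all of $\mathcal I$.

In dimension $n$, let $V_n$ be the direct sum of the corresponding potentials $U_j^{(N_j)}$, with $N_j=\lfloor2^{-j}n/k_j\rfloor$, completed by harmonic oscillators. The blocks evolve independently. For a given $T\in\mathcal I$, the argument above applies to one block $j$, and $N_j$ is of order $n$. We start the other blocks at rest at their minimum points.
\end{proof}

\subsection{The threshold $\sqrt M-\sqrt m=\gamma$}

Lemma \ref{contraction} is saturated by an anisotropic well that rotates at a constant speed, a classical parametric resonance. To turn the well we need a clock. One hot bath and a harmonic network provide it.

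\begin{lemma}\label{clock}
Let $0<a<b$ and $\omega_0>0$. For each $\varepsilon>0$ one can choose $k$, a symmetric $k\times k$ matrix $H$ with $a\le H\le b$, and a smooth $\Xi:\R^k\to\C$ with bounded derivatives and $|\Xi|\le1$, so that the following holds. If $Y$ is the stationary solution of $\ddot Y+\gamma\dot Y+HY=\sqrt{2\gamma}\,e_1\dot B$, with $B$ a real Brownian motion, then for every $t\ge0$, in probability as $\varepsilon\to0$,
\[
|\Xi(Y_0)|\to1,\qquad\Xi(Y_t)-e^{i\omega_0t}\,\Xi(Y_0)\to0 .
\]
\end{lemma}

\begin{proof}
Let $r_\lambda$ solve $\ddot r+\gamma\dot r+\lambda r=0$, $r(0)=0$, $\dot r(0)=1$. The functions $r_\lambda$, $\lambda\in[a,b]$, span a dense subspace of $L^2(\R_+)$. Indeed, let $\psi$ be orthogonal to them. The function $\lambda\mapsto\int\psi r_\lambda$ is analytic on $(0,\infty)$, so it vanishes there. Taking $\lambda>\gamma^2/4$ shows that the sine transform of $e^{-\gamma t/2}\psi$ is zero, so $\psi=0$.

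Approximate $\sqrt{2\varepsilon}\,e^{(i\omega_0-\varepsilon)t}$ within $\varepsilon$ by a complex combination of $r_{\lambda_1},\dots,r_{\lambda_k}$. Take $H$ with eigenvalues $\lambda_j$ and an eigenbasis none of whose vectors is orthogonal to $e_1$. There is then a linear form $\ell:\R^k\to\C$ such that $\ell(Y_t)$ is within $\varepsilon$, in $L^2$, of
\[
N_t=\sqrt{2\varepsilon}\int_{-\infty}^te^{(i\omega_0-\varepsilon)(t-s)}dB_s .
\]
This process is Gaussian, with $\E|N_0|^2=1$ and $\E|N_t-e^{i\omega_0t}N_0|^2=2(1-e^{-\varepsilon t})$. We may thus take $\Xi=\ell/\sqrt{\varepsilon+|\ell|^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Choose $m<a<b_*<M$ with $\sqrt{b_*}-\sqrt a=\gamma$. For $b\in(a,b_*)$, set
\[
\omega_0=(ab)^{1/4},\qquad\zeta=\frac{\omega_0^2-b+i\gamma\omega_0}{\omega_0^2\big(\gamma^2-(\sqrt b-\sqrt a)^2\big)} .
\]
The denominator equals $(a-\omega_0^2)(b-\omega_0^2)+\gamma^2\omega_0^2$, so that
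\begin{equation}\label{zeta}
\Big(\frac{a+b}2-\omega_0^2+i\gamma\omega_0\Big)\zeta-\frac{b-a}2\bar\zeta+1=0 .
\end{equation}
Since $|\zeta|\to\infty$ as $b\to b_*$, we can fix $b$ with $4c_0/|\zeta|<\min(a-m,M-b_*)$.

Let $H,\Xi$ be given by Lemma \ref{clock}, let $\tau>0$ be small, and put $\rho=\tau^{-1/10}$. Let $\chi:\C\to[0,1]$ be a fixed smooth function of $\ln|z|/\ln\rho$, equal to $1$ for $|z|\le\rho$ and to $0$ for $|z|\ge\rho^2$. Then $|z|^j|\nabla^j\chi|=O(1/\ln\rho)$ for $j=1,2$. For $(y,z)\in\R^k\times\C$, write $\xi=\Xi(\sqrt\tau\,y)$ and
\[
U=\frac12y\cdot Hy+\frac{a+b}4|z|^2-\frac{b-a}4\chi(z)\re(\bar\xi^2z^2),\qquad w=\chi(z)\bar\xi z .
\]
The coordinate $y_1$ has temperature $1/\tau$, and all the others have temperature $\tau$. Below, $o(1)$ refers to the limit $\tau\to0$ followed by $\varepsilon\to0$.

Each derivative of $\xi$ brings a factor $\sqrt\tau$, and $\sqrt\tau\rho^4\to0$. Hence
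\begin{equation}\label{hess}
a-o(1)\le\nabla^2U\le b+o(1),\qquad\|\nabla w\|\le1+o(1),\qquad\|\nabla^2w\|=o(1).
\end{equation}
For the same reason, $\nabla_yU_h-Hy$ tends to $0$ uniformly. For the stationary process with potential $U_h$, it follows that $\sqrt\tau\,y_t-Y_t\to0$ in $L^2$ as $\tau\to0$, where $Y$ is driven by the Brownian motion of $y_1$. The conclusions of Lemma \ref{clock} therefore hold for $\xi_t$.

We claim that $\nu_h(w)=h\zeta+o(1)$. For a smooth adapted process $q$, bounded together with its first two derivatives, let $e_t=\ddot q_t+\gamma\dot q_t+\nabla_zU_h(y_t,q_t)$. Apply Lemma \ref{contraction} to an interval slightly larger than $[a,b]$. By It\^o's formula, $E(t)=\E\,Q(z_t-q_t,\dot z_t-\dot q_t)$ satisfies
\[
E'(t)\le-\lambda_0E(t)+K(\E|e_t|^2+\tau),
\]
with $\lambda_0,K$ independent of $\varepsilon$ and $\tau$. For $q=0$ we have $|e_t|\le1$, so by stationarity $\E\,Q(z_0,\dot z_0)$ is bounded. Now take $q_t=h\zeta\xi_0e^{i\omega_0t}$. Once $\rho>|\zeta|$,
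\[
e_t=\Big(\frac{a+b}2-\omega_0^2+i\gamma\omega_0\Big)q_t-\frac{b-a}2\xi_t^2\bar q_t+h\xi_t .
\]
This is bounded, and tends to $0$ in probability by \eqref{zeta}. Thus $E(t)\le K'e^{-\lambda_0t}+o(1)$ for each $t$. Since $w(y_t,q_t)\to h\zeta$ and $w$ is $2$-Lipschitz, we get $|\nu_h(w)-h\zeta|\le K''e^{-\lambda_0t/2}+o(1)$. As $t$ is arbitrary, the claim follows.

With $\Lambda=|\zeta|/3$, the claim gives \eqref{switch}, and \eqref{hess} gives $\beta\le3c_0/|\zeta|+o(1)$. We have built a switch of class $(m,M)$. We rescale its temperatures to $1$ and $\tau^{-2}$, and apply Proposition \ref{meanfield}.
\end{proof}

\subsection{Amplification of the fluctuation-dissipation defect}

We turn to Theorem \ref{main}. We work with Hessians close to $\Id$ and with $\gamma\le1$. The symbols $\lesssim$, $\gtrsim$, $\asymp$, and $O(\cdot)$ in this subsection, involve universal constants only. We write $\hat f(\omega)=\int e^{-i\omega t}f(t)dt$.

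The free oscillator $z\in\C$, with potential $\frac12|z|^2$ and temperature $\frac12$, has impulse response $R_0$ and covariance $C_0(t)=\E z_t\bar z_0$ given by
\[
\hat R_0=\frac1{1-\omega^2+i\gamma\omega},\qquad\hat C_0=2\gamma|\hat R_0|^2 .
\]
With $\varphi=\arcsin(\gamma/2)$ and $\varpi=\cos\varphi$,
\begin{equation}\label{C0}
C_0(t)=\varpi^{-1}e^{-\gamma|t|/2}\cos(\varpi|t|-\varphi).
\end{equation}
We will use the following elementary facts. The measure $\hat C_0\,d\omega/2\pi$ is a probability with second moment $1$. For $t>0$, $R_0=-C_0'$ and $C_0^2+R_0^2\le1$. Finally, $\|R_0\|_1$, $\|C_0\|_1$ and $\sup(1+|\omega|)|\hat R_0|$ are $\lesssim1/\gamma$.

A \emph{pair} $(C,R)$ consists of a positive definite function $C$ and a function $R$ vanishing on $(-\infty,0]$, both complex valued, such that $C,C',R$ are continuous, bounded and integrable. It is meant to describe an observable that equals $X+R*u$ under a force $u$, where $X$ has covariance $C$. Its \emph{defect} is
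\[
D(t)=-i\big(C'(t)+R(t)-\overline{R(-t)}\big),\qquad\hat D=\omega\hat C+2\im\hat R .
\]
The fluctuation-dissipation relation of equilibrium is $D=0$. We call $\Omega=D(0)=-iC'(0)$ the \emph{spin} of the pair. It is the mean angular momentum of $X$.

We use two operations. The \emph{product} of two pairs is $(C_1C_2,R_1C_2+C_1R_2)$. The $p$-th power of $(C,R)$ is thus $(C^p,pC^{p-1}R)$, and its defect is $pC^{p-1}D$. If $g>0$ and $g^2\|R_0\|_1\|R\|_1\le\frac12$, the \emph{resonator} driven by $(C,R)$ is the pair $(C^\sharp,R^\sharp)$ defined by
\begin{equation}\label{res}
\hat R^\sharp=\frac{\hat R_0}{1-g^2\hat R_0\hat R},\qquad\hat C^\sharp=|\hat R^\sharp|^2(2\gamma+g^2\hat C).
\end{equation}
The Neumann series shows that it is a pair. From $\im\hat R^\sharp=|\hat R^\sharp|^2(g^2\im\hat R-\gamma\omega)$ we find its defect:
\begin{equation}\label{resD}
\hat D^\sharp=g^2|\hat R^\sharp|^2\hat D .
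\end{equation}
To \emph{normalize} a pair is to divide $C$ and $R$ by $C(0)$. Given an odd integer $p$, we call a pair \emph{admissible} if $C(0)=1$, $\Omega\ne0$, and
\begin{equation}\label{adm}
|\hat C-\hat C_0|\le p^{-3/4}\hat C_0,\qquad|\hat D|\le p^{1/4}|\Omega|(1+|\omega|)\hat C_0 .
\end{equation}

\begin{proposition}\label{gear}
Let $p$ be odd and larger than a universal constant, $\gamma\le p^{-2}$ and $g=\gamma p^{1/3}$. Let $(C,R)$ be admissible with $|\Omega|\le1/p$, and let $(C_*,R_*)$ be its $p$-th power. Then $g\|R_*\|_1\le1$ and $g^2\|R_0\|_1\|R_*\|_1\le\frac12$. The resonator driven by $(C_*,R_*)$ satisfies $\frac12\le C^\sharp(0)\le2$. After normalization, it is admissible and its spin has modulus at least $2|\Omega|$.
\end{proposition}

\begin{proof}
Set $\theta=p^{-3/4}$ and $\delta(t)=1-|C_0(t)|$, and let $\varsigma(t)=\pm1$ be the sign of $C_0(t)$.

\

\noindent\emph{Pointwise bounds.} We have $\int|e^{i\omega t}-\varsigma(t)|^2\hat C_0\,d\omega/2\pi=2\delta(t)$. Integrate $e^{i\omega t}-\varsigma(t)$ against $\hat C-\hat C_0$, whose integral is zero, and against $\hat D$. By \eqref{adm} and Cauchy-Schwarz,
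\begin{equation}\label{point}
|C-C_0|\le\theta\sqrt{2\delta},\qquad|D-\varsigma\Omega|\le2p^{1/4}|\Omega|\sqrt{2\delta}.
\end{equation}
Also $|C'-C_0'|\le\theta$ and $|D|\le2p^{1/4}|\Omega|\le2\theta$. For $t>0$ we have $R=iD-C'$, and hence
\begin{equation}\label{pointR}
|R|\le\sqrt{2\delta}+3\theta .
\end{equation}

\noindent\emph{Two integrals.} Let $I=\gamma^{-1}p^{-3/2}\ge1$ and $\mu=\max(|C|,|C_0|)\le1$. We claim that
\begin{equation}\label{int}
\int|C_0|^pdt\gtrsim I,\qquad\int(1+\sqrt{p\delta})\,\mu^{p-2}dt\lesssim I .
\end{equation}
Let $1/p\le s\le1/2$. By \eqref{C0}, the set $\{\delta\le s\}$ lies between two sets of the form
\[
\big\{t:\ |t|\le Ks/\gamma,\ \operatorname{dist}(\varpi|t|-\varphi,\pi\mathbb Z)\le K\sqrt s\big\},
\]
with universal values of $K$. As $s/\gamma\ge p$, its measure is $\asymp s^{3/2}/\gamma$. The choice $s=1/p$ gives the first bound.

By \eqref{point}, $\mu\le1-\delta/2+\theta^2$, so that $(1+\sqrt{p\delta})\mu^{p-2}\lesssim e^{-p\delta/8}$. Summing over the dyadic level sets of $\delta$ bounds the contribution of $\{\delta\le1/2\}$ by $O(I)$. On the complement, $\mu\le4/5$, while $\int\mu^2\lesssim1/\gamma$ by Plancherel. This contributes $O(\sqrt p\,(4/5)^p/\gamma)=O(I)$, and \eqref{int} is proved.

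\

\noindent\emph{The $p$-th power.} Let $D_*=pC^{p-1}D$. We combine \eqref{point}, \eqref{pointR}, \eqref{int} and $|C^{p-1}-C_0^{p-1}|\le p\theta\sqrt{2\delta}\,\mu^{p-2}$ to get
\[
\|C_*\|_1\lesssim I,\qquad\|R_*\|_1\lesssim\sqrt p\,I,\qquad\|D_*-p\,\Omega\,\varsigma C_0^{p-1}\|_1\lesssim p^{3/4}|\Omega|I .
\]
In particular $g\|R_*\|_1\lesssim p^{-2/3}$ and $g^2\|R_0\|_1\|R_*\|_1\lesssim p^{-1/3}$. Since $p$ is odd, $\varsigma C_0^p=|C_0|^p$, and therefore
\begin{equation}\label{gain}
\|D_*\|_1\lesssim p|\Omega|I,\qquad\Big|\int C_0D_*\,dt\Big|\gtrsim p|\Omega|I .
\end{equation}

\noindent\emph{The resonator.} We have $R_*=iD_*-C_*'$ for $t>0$. An integration by parts and $p|\Omega|\le1$ give
\[
|\hat R_*|\le1+|\omega|\|C_*\|_1+\|D_*\|_1\lesssim(1+|\omega|)I .
\]
Now $g^2I/\gamma=p^{-5/6}$. So $g^2\hat R_0\hat R_*$ and $g^2\hat C_*/\gamma$ are $O(p^{-5/6})$, uniformly in $\omega$, and \eqref{res}, \eqref{resD} become
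\[
\hat C^\sharp=\big(1+O(p^{-5/6})\big)\hat C_0,\qquad\hat D^\sharp=\frac{g^2}{2\gamma}\big(1+O(p^{-5/6})\big)\hat C_0\hat D_* .
\]
The first formula gives $C^\sharp(0)=1+O(p^{-5/6})$ and, after normalization, the first condition in \eqref{adm}. The second, with \eqref{gain} and Parseval's identity, gives
\[
|\hat D^\sharp|\lesssim p^{1/6}|\Omega|\hat C_0,\qquad|D^\sharp(0)|\gtrsim p^{1/6}|\Omega| .
\]
For $p$ large, the second condition in \eqref{adm} follows, and the spin has at least doubled in modulus.
\end{proof}

\subsection{Realization by finite systems}

We now show that both operations can be carried out, to any accuracy, by systems of the form \eqref{sde}, and that the Hessians do not accumulate. Fix $T>0$ and $0<\kappa\le1/4$.

A \emph{device} consists of a smooth potential $V$ on some $\C^k$, a temperature $\frac12$ or $\frac T2$ for each complex coordinate, a coordinate projection $\Pi$, and a smooth observable $\phi:\C^k\to\C$, such that
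\begin{equation}\label{device}
\phi=\phi\circ\Pi,\qquad\pm(\nabla^2V-\Id)\le\kappa(2\,\Id-\Pi).
\end{equation}
Thus half of the allowance on the Hessian is still free on the coordinates that $\phi$ sees.

A \emph{trajectory with input} $u$ is a solution $(y_t,\dot y_t)_{t\in\R}$, bounded in $L^2$, of \eqref{sde} with the potential $V-\re(\bar u_t\phi)$ and a two-sided Brownian motion. The input is any bounded continuous complex process. It may depend on the Brownian motion in an arbitrary way; as the noise is additive, the equation has a pathwise meaning. For a process $X$ we write $\|X\|_{(q)}=\sup_t(\E|X_t|^q)^{1/q}$.

\begin{definition}
A normalized pair $(C,R)$ is $L$-realizable if there is $J<\infty$ with the following property. For all $A,\eta>0$, there exist a device with $\|\nabla\phi\|\le L$ and $\|\nabla^2\phi\|\le\eta$, and a centered stationary process $X$, which is a function of the Brownian motion of the device, such that $\E X_t\bar X_0=C(t)$, $\|X\|_{(4)}\le J$, and
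\[
\|\phi(y)-X-R*u\|_{(2)}\le\eta
\]
for every trajectory whose input satisfies $|u|\le A$.
\end{definition}

We need a truncation. Fix a smooth $\psi:\R_+\to[0,3]$ with $0\le\psi'\le1$, equal to the identity on $[0,2]$ and constant on $[3,\infty)$. On any $\C^n$, put $\Theta_\rho(\zeta)=\rho\,\psi(|\zeta|/\rho)\zeta/|\zeta|$. This map is the identity on $\{|\zeta|\le2\rho\}$, and in every dimension
\[
|\Theta_\rho|\le3\rho,\qquad\|\nabla\Theta_\rho\|\le1,\qquad\|\nabla^2\Theta_\rho\|\lesssim1/\rho .
\]

\begin{lemma}\label{product}
The product of two $L$-realizable pairs is $6L$-realizable, with $J=2$.
\end{lemma}

\begin{proof}
Fix $A$. In this proof $O(\cdot)$ may depend on everything except $n$. On $\C^n\times\C^n$, let
\[
\Phi_0(\zeta,\zeta')=\frac1{\sqrt n}\sum_{j=1}^n\zeta_j\zeta_j',\qquad\Phi(\zeta,\zeta')=\Phi_0\big(\Theta_{\sqrt n}(\zeta),\Theta_{\sqrt n}(\zeta')\big).
\]
Then $|\Phi|\le|\Phi_0|$, $\|\nabla\Phi\|\le6$ and $\|\nabla^2\Phi\|=O(n^{-1/2})$. For each of the two pairs, take $n$ independent copies of a device with parameters $6A$ and $1/n$. Let $\boldsymbol\phi\in\C^{2n}$ be the vector of their observables, and $\mathbf X=(X^j,X'^j)_j$ the vector of the associated processes.

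The new device is the direct sum, with the observable $\phi=\Phi(\boldsymbol\phi)$. It satisfies \eqref{device}. The components of $\boldsymbol\phi$ depend on disjoint sets of coordinates, so $\|\nabla\phi\|\le6L$ and $\|\nabla^2\phi\|=O(n^{-1/2})$. We set $X=\Phi_0(\mathbf X)$. By independence, this process is centered and has covariance $C_1C_2$, and $\E|X_0|^4\le3+O(1/n)$.

Consider a trajectory with input $|u|\le A$. Its components are trajectories of the $2n$ devices, with the vector of inputs $\mathbf u=\nabla\Phi(\boldsymbol\phi)^*u$, whose Euclidean norm is at most $6A$. Hence
\[
\boldsymbol\phi=\mathbf X+\mathbf R*\mathbf u+\mathbf e,\qquad\|\mathbf e\|_{(2)}=O(n^{-1/2}),
\]
where $\mathbf R$ is diagonal with entries $R_1$ and $R_2$. Moreover, $|\mathbf R*\mathbf u|=O(1)$ surely. By Taylor's formula, up to errors which are $O(n^{-1/2})$ in $\|\cdot\|_{(2)}$, we have $\mathbf u=\nabla\Phi(\mathbf X)^*u$ and
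\[
\phi_t=\Phi(\mathbf X_t)+\int_{-\infty}^t\mathcal K(t,s)u_s\,ds,\qquad\mathcal K(t,s)=\nabla\Phi(\mathbf X_t)\,\mathbf R(t-s)\,\nabla\Phi(\mathbf X_s)^* .
\]
By Chebyshev's inequality, $\Phi=\Phi_0$ near $\mathbf X_t$ outside an event of probability $O(1/n)$. So $\|\Phi(\mathbf X)-X\|_{(2)}=O(n^{-1/4})$. The norm of $\mathcal K(t,s)$ is at most $36(|R_1|+|R_2|)(t-s)$. Outside the exceptional events at times $t$ and $s$, $\mathcal K(t,s)$ is the multiplication by
\[
R_1(t-s)\,\frac1n\sum_jX_t'^j\overline{X_s'^j}+R_2(t-s)\,\frac1n\sum_jX^j_t\overline{X^j_s}.
\]
These averages have variance $O(1/n)$. Thus $\mathcal K(t,s)$ differs from $(R_1C_2+C_1R_2)(t-s)$ by $O(n^{-1/2})(|R_1|+|R_2|)(t-s)$ in $L^2$. Since $|u|\le A$ surely, Minkowski's inequality completes the proof, once $n$ is large.
\end{proof}

\begin{lemma}\label{resonator}
There is a universal $c_1\ge1$ such that the following holds. Let $(C,R)$ be $L$-realizable with $L\ge1$ and $J=2$. Assume that
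\[
g\|R\|_1\le1,\qquad g^2\|R_0\|_1\|R\|_1\le\tfrac12,\qquad c_1gL^2\le\kappa,\qquad C^\sharp(0)\ge\tfrac12 .
\]
\begin{enumerate}
\item The normalized resonator is $2$-realizable.
\item For each $\rho\ge1$ there exist a system with temperatures in $\{\frac12,\frac T2\}$ and potential $U$, and a smooth bounded $w$, such that $\|\nabla^2U-\Id\|\le2\kappa$, $\|\nabla w\|\le6g\rho L$, $\|\nabla^2w\|\le\kappa$, and the steady states $\nu_h$ of $U+h\re w$ satisfy
\[
\nu_0(w)=0,\qquad|\nu_1(w)|\ge\gamma|D^\sharp(0)|-Kg\rho^{-1/2}.
\]
Here $K$ depends only on $g/\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a device $(V,\Pi,\phi)$ for $(C,R)$ with parameters $3g\rho$ and $1/\rho$. Add a coordinate $z\in\C$ at temperature $\frac12$, and put
\[
U=V(y)+\tfrac12|z|^2,\qquad w=-g\,\overline{\Theta_\rho(z)}\,\Theta_\rho(\phi(y)).
\]
Then $\|\nabla w\|\le6g\rho L$ and $\|\nabla^2w\|\le c_1gL^2\le\kappa$, for a universal $c_1$. Let $\Pi'$ be the projection on $z$. As $w$ depends only on $(\Pi y,z)$, we have $\pm\nabla^2\re w\le\kappa(\Pi+\Pi')$. So $U+\re w$, with the projection $\Pi'$ and the observable $z$, satisfies \eqref{device} with the \emph{same} $\kappa$.

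Consider a trajectory of this device with input $|u|\le A$. In what follows, $K$ denotes constants depending only on $g/\gamma$ and $A/\gamma$. The coupling exerts on $z$ the force $f=g\nabla\Theta_\rho(z)^*\Theta_\rho(\phi)$. It gives the old device the input $f'=g\nabla\Theta_\rho(\phi)^*\Theta_\rho(z)$. Both are bounded by $3g\rho$. Let $Z^0$ be the free stationary oscillator driven by the Brownian motion of $z$. Then
\[
z=Z^0+R_0*(u+f),\qquad\phi=\sigma+e,\qquad\sigma=X+R*f',\qquad\|e\|_{(2)}\le1/\rho .
\]
We have $|f'|\le g|z|$ and $|f|\le g|\sigma|+g\min(|e|,6\rho)$, with $\|\min(|e|,6\rho)\|_{(4)}\le3$. The norms $\|z\|_{(4)}$ and $\|\sigma\|_{(4)}$ are finite, and they satisfy
\[
\|z\|_{(4)}\le2+\|R_0\|_1\big(A+3g+g\|\sigma\|_{(4)}\big),\qquad\|\sigma\|_{(4)}\le2+g\|R\|_1\|z\|_{(4)} .
\]
Hence both are at most $K$. At each time, the truncations are then active with probability at most $K/\rho^2$, and H\"older's inequality gives
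\[
\|f/g-\phi\|_{(2)}+\|f'/g-z\|_{(2)}+\|\Theta_\rho(z)-z\|_{(2)}+\|\Theta_\rho(\phi)-\phi\|_{(2)}\le K\rho^{-1/2}.
\]

Let $(Z,S)$ be the solution, given by the Neumann series, of the linear system
\[
Z=Z^0+gR_0*S,\qquad S=X+gR*Z .
\]
It is centered and stationary, it is a function of the Brownian motion, and its fourth moments are bounded in terms of $g/\gamma$ alone. Since $Z^0$ and $X$ are independent, $Z$ has covariance $C^\sharp$. Subtracting the two systems and summing the same series, we obtain
\[
\|z-Z-R^\sharp*u\|_{(2)}\le K\rho^{-1/2}.
\]
Taking $\rho$ large and the observable $z/\sqrt{C^\sharp(0)}$ proves the first assertion.

Under $\nu_0$, the variable $z$ is symmetric and independent of $y$, so $\nu_0(w)=0$. The stationary process with law $\nu_1$ is a trajectory with input $0$. For it we also have $\|\phi-S\|_{(2)}\le K\rho^{-1/2}$, and thus $|\nu_1(w)+g\,\E\bar Z_0S_0|\le Kg\rho^{-1/2}$. Finally,
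\[
g\,\E\bar Z_0S_0=g^2\int\Big(\overline{\hat R^\sharp}\,\hat C+\hat R\,\hat C^\sharp\Big)\frac{d\omega}{2\pi}.
\]
By \eqref{res}, the imaginary part of the integrand is $\gamma|\hat R^\sharp|^2\hat D$. By \eqref{resD}, this gives $g\im\E\bar Z_0S_0=\gamma D^\sharp(0)$, which says that the torque on $z$ balances the friction. The second assertion follows.
\end{proof}

\subsection{Bistability for every temperature difference}

It remains to start the rotation. This is the only place where $T\neq1$ is used.

\begin{lemma}\label{seed}
Let $p$ be larger than a universal constant, $\gamma\le\kappa$ and $T\ne1$. There is a $2$-realizable admissible pair with $|\Omega|\le1/p$.
\end{lemma}

\begin{proof}
On $\C^3$, take $\Pi=\Id$ and
\[
V=\tfrac12|y|^2+\gamma\re(\bar y_1y_2),\qquad\phi=y_0+\alpha(y_1+iy_2),
\]
where $\alpha>0$. The coordinate $y_2$ has temperature $\frac T2$, and the others $\frac12$. This device is linear, so $\phi=X+R*u$ exactly, with $X$ Gaussian.

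Let $\hat R_\pm=(1\pm\gamma-\omega^2+i\gamma\omega)^{-1}$, so that $|\hat R_\pm|\asymp|\hat R_0|$. The transfer function from a force on $y_2$ to $y_1+iy_2$ is $F=(i/\hat R_0-\gamma)\hat R_+\hat R_-$, and
\[
|F|^2=\big((1-\omega^2)^2+\gamma^2(1+\omega)^2\big)|\hat R_+\hat R_-|^2\lesssim|\hat R_0|^2 .
\]
In the normal modes $y_1\pm y_2$ we find
\[
\hat R=\hat R_0+\alpha^2(\hat R_++\hat R_-),\qquad\hat C=\hat C_0+2\gamma\alpha^2\big(|\hat R_+|^2+|\hat R_-|^2+(T-1)|F|^2\big).
\]
Thus $\hat D=2\gamma\alpha^2(T-1)\,\omega|F|^2$, and $|\hat D|\lesssim\alpha^2|T-1||\omega|\hat C_0$. Only the odd part of $|F|^2$ contributes to the spin:
\[
|D(0)|=4\gamma^3\alpha^2|T-1|\int\omega^2|\hat R_+\hat R_-|^2\frac{d\omega}{2\pi}\gtrsim\alpha^2|T-1| ,
\]
where the lower bound comes from $|\omega-1|\le\gamma$. The second condition in \eqref{adm} therefore holds for $p$ larger than a universal constant. After normalization, the other requirements hold when $\alpha$ is small enough.
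\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a universal odd $p$ for which Proposition \ref{gear} and Lemma \ref{seed} hold. Put
\[
g=\gamma p^{1/3},\qquad L=6^p,\qquad\kappa=c_1gL^2 .
\]
Assume that $\gamma\le\gamma_0$, where $\gamma_0$ is universal and so small that $\gamma\le p^{-2}$ and $\kappa\le1/4$. Let $T\neq1$.

Suppose that a pair is admissible and $2$-realizable, with $|\Omega|\le1/p$. By $p-1$ applications of Lemma \ref{product}, its $p$-th power is $L$-realizable with $J=2$. By Proposition \ref{gear} and Lemma \ref{resonator}, the normalized resonator driven by this power is again admissible and $2$-realizable, and the modulus of the spin has at least doubled.

We start from Lemma \ref{seed} and iterate. After finitely many steps, the modulus of the spin exceeds $1/p$ for the first time. At this step $|D^\sharp(0)|\ge1/(2p)$, and we use the second assertion of Lemma \ref{resonator}. As $g/\gamma$ is universal, a universal choice of $\rho$ gives
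\[
\nu_0(w)=0,\qquad|\nu_1(w)|\ge\frac{3\gamma}{8p}.
\]
So \eqref{switch} holds with $\Lambda=\gamma/(8p)$, and
\[
\|\nabla^2U-\Id\|+\beta\le2\kappa+c_0\Big(\kappa+\frac{8p\,(6g\rho L)^2}\gamma\Big)=K_1\gamma .
\]
The number of steps depends on $T$, but $K_1$ is universal. We decrease $\gamma_0$ so that $K_1\gamma_0<1$, and rescale the temperatures. For every $\gamma\le\gamma_0$ and every $T\ne1$, we now have a switch of class $(1-K_1\gamma,1+K_1\gamma)$ with temperatures in $\{1,T\}$.

For general $m,M,\gamma$, let $\lambda^2=(m+M)/2$ and $K_0=\sqrt2\max(K_1,1/\gamma_0)$. Assume that $\sqrt M-\sqrt m>K_0\gamma$. Since $\sqrt M\le\sqrt2\lambda\le\sqrt M+\sqrt m$, we have $\gamma/\lambda\le\gamma_0$ and $K_1\gamma\lambda\le(M-m)/2$. The second scaling of Section 2.2 turns the switches built for the friction $\gamma/\lambda$ into switches of class $(m,M)$ for the friction $\gamma$. Proposition \ref{meanfield}, with $\mathcal I=(0,\infty)\setminus\{1\}$, ends the proof.
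\end{proof}

\begin{proof}[Proof of Corollary \ref{force}]
Apply Theorem \ref{main} to a slightly smaller interval $[m',M']\subset(m,M)$, and let $W_n(y)=V_n(\mathbf T^{1/2}y)$. The process $y=\mathbf T^{-1/2}x$ has unit temperatures and the force $-\mathbf T^{-1}\nabla W_n$. Take $F_n=(\Id-\mathbf T^{-1})\nabla W_n$, with $T$ close enough to $1$. This linear change of variables preserves bistability and the relaxation time.
\end{proof}

\begin{remark}

\

\begin{itemize}
\item The measures $\nu_0$ and $\nu_1$ of a switch are two distinct stationary solutions of the two-temperature Vlasov-Fokker-Planck equation with potential energy $\nu\mapsto\nu(U)+\Lambda G(\nu(w)/\Lambda)$. This energy is uniformly displacement convex, by the Hessian computation of Proposition \ref{meanfield}.
\item We do not treat the case $\sqrt M-\sqrt m=\gamma$. Our $K_0$ is very large, and we do not know its best value. The potentials have interactions of long range, and we leave open whether the same instability occurs for finite-range interactions on $\mathbb Z^d$.
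\end{itemize}
\end{remark}

\end{document}
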